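# Endpoint well-posedness for radial quasilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, including logarithmic corrections, the regularity threshold for radial solutions of $u_{tt}=\gamma(u)\Delta u+a(u)u_t^2+b(u)|\nabla u|^2$ in every dimension $n\ge2$. For $n\ge4$ the problem is well posed in the scaling-critical space $B^{n/2}_{2,1}$, and solutions are global when the critical norm is small. For $n=3$ the endpoint space is $B^{3/2}_{2,1}$ with exactly one additional logarithmic derivative, and for $n=2$ it is $B^{3/2}_{2,1}$. No null condition is assumed. Every space of the logarithmic Besov scale that is not contained in the endpoint space admits a counterexample.

## 1. Introduction

Let $n\ge2$, and let $\gamma,a,b\in C^\infty(\mathbb R)$ with $\gamma>0$. We study real radial solutions of
$$
u_{tt}=\mathcal N(u):=\gamma(u)\Delta u+Q(u),\qquad Q(u)=a(u)u_t^2+b(u)|\nabla u|^2, \tag{1.1}
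$$
with data $u[0]=\varphi=(\varphi_0,\varphi_1)$, where $u[t]=(u(t),u_t(t))$. The scaling-critical regularity is $s=n/2$.

### Previous results

Without symmetry, Smith and Tataru [10] proved local well-posedness in $H^s\times H^{s-1}$ for $s>7/4$ if $n=2$, and for $s>(n+1)/2$ if $3\le n\le5$. Hidano, Wang and Yokoyama [3] treated small radial $H^2$ data for $n=3$. Hidano, Jiang, Lee and Wang [2] reached $s>3/2$ for radial semilinear equations with $n=2,3$.

The best previous result for (1.1) is due to C. Wang [14]. For $n\ge3$ and $s>n/2$ he proved existence and uniqueness of radial solutions in $L^\infty_tH^s$, with continuous dependence in $H^{s'}$ for $s'<s$. For $n=3$ and $s<2$ he also assumes $\varphi_1\in\dot H^{s-2}$, and asks whether this is necessary. For data small in subcritical norms he obtains almost global solutions if $n=3$ and global solutions if $n\ge4$. He also observes that for $n=3$ scale-invariant spaces are excluded in general. For $n=2$, the preprint [15] gives existence for $s>3/2$, without uniqueness.

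The critical results we know of concern either semilinear equations, such as Sterbenz's small-data Besov theorem for $n\ge6$ [11], or equations with special structure, such as the radial extremal hypersurface equation [16].

### New results

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$. Let $S_k$ be the multiplier $\chi(2^{-k}\xi)$ for $k\ge0$, and let $S_k=0$ for $k<0$. Put
$$
P_k=S_k-S_{k-1},\qquad u_k=P_ku,\qquad \partial u=(u_t,\nabla u),\qquad Du=(u,\partial u).
$$
For $s,\sigma\in\mathbb R$ and $1\le q<\infty$, let $Y^{s,\sigma}_q$ be the space of radial pairs with finite norm
$$
\|\varphi\|_{Y^{s,\sigma}_q}=\big\|2^{(s-1)k}(k+1)^\sigma e_k(\varphi)\big\|_{\ell^q(k\ge0)},\qquad e_k(\varphi)=\|P_k(\varphi_0,\varphi_1,\nabla\varphi_0)\|_2 .
$$
Thus $Y_q^{s,0}$ is radial $B^s_{2,q}\times B^{s-1}_{2,q}$, and $Y^{s,0}_2$ is radial $H^s\times H^{s-1}$. Define
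$$
(s_n,\sigma_n)=\begin{cases}(3/2,0),&n=2,\\ (3/2,1),&n=3,\\ (n/2,0),&n\ge4,\end{cases}
\qquad \mathcal B=Y_1^{s_n,\sigma_n},\qquad m_k=2^{(s_n-1)k}(k+1)^{\sigma_n}.
$$
The embedding $Y^{s,\sigma}_q\subset\mathcal B$ holds exactly when
$$
s>s_n,\quad\text{or}\quad s=s_n\text{ and }\sigma>\sigma_n+1-\tfrac1q,\quad\text{or}\quad (s,\sigma,q)=(s_n,\sigma_n,1). \tag{1.2}
$$

For a compact interval $I$, let $\mathcal X(I)$ be the Chemin–Lerner type space of radial functions with
$$
\|u\|_{\mathcal X(I)}=\sum_km_k\|Du_k\|_{L^\infty(I;L^2)}<\infty .
$$
A *solution* is a function $u\in\mathcal X(I)$ satisfying (1.1) in distributions, where $\gamma(u)\Delta u$ means $\nabla\cdot(\gamma(u)\nabla u)-\gamma'(u)|\nabla u|^2$. A solution is bounded and has $u_{tt}\in L^\infty(H^{-1}+L^1)$. Hence $u_k\in W^{2,\infty}(I;H^m)$ for all $m$, and $u[\cdot]\in C(I;\mathcal B)$.

**Theorem 1.** *Let $n\ge2$ and $\varphi\in\mathcal B$.*

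**(a)** *There are $T>0$ and a solution $u\in\mathcal X([0,T])$ with $u[0]=\varphi$.*

**(b)** *On any interval $[0,T]$ there is at most one solution with data $\varphi$. In particular, radial solutions are unconditionally unique in $L^\infty_t(H^s\times H^{s-1})$ for $s>s_n$.*

**(c)** *Let $T_*(\varphi)$ be the maximal existence time. Suppose that $Y=Y^{s,\sigma}_q$ satisfies (1.2), that $\varphi\in Y$, and that $T<T_*(\varphi)$. Then $T_*>T$ on a neighbourhood of $\varphi$ in $Y$, and the solution map is continuous from this neighbourhood into $C([0,T];Y)$.*

**(d)** *Let $\varepsilon_c=\|(\nabla\varphi_0,\varphi_1)\|_{\dot B^{n/2-1}_{2,1}}$. There is $c>0$, depending only on the equation, such that:*

- *if $n\ge4$ and $\varepsilon_c\le c$, then $T_*=\infty$;*
- *if $n=3$ and $\|\varphi\|_{\mathcal B}\le c$, then $T_*\ge c\exp(c/\varepsilon_c)$;*
- *if $n=2$ and $\|\varphi\|_{\mathcal B}\le c$, then $T_*\ge c\|\varphi\|_{\mathcal B}^{-2}$.*

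**Theorem 2.** *Suppose that $Y=Y^{s,\sigma}_q$ violates (1.2). Take $\gamma=a=1$, with $b=0$ if $n=2,3$ and $b=-1$ if $n\ge4$. For every $\varepsilon\in(0,1)$ there are radial $H^\infty$ data with $\|\varphi\|_Y\le\varepsilon$ such that*
$$
T_*(\varphi)\le\varepsilon\qquad\text{or}\qquad \sup_{0\le t\le\varepsilon}\|u[t]\|_Y>1/\varepsilon .
$$
*The first alternative can be arranged, except possibly when $n=3$, $s=3/2$ and $\sigma=2-1/q$.*

So the class (1.1) is well posed in $Y^{s,\sigma}_q$ if and only if (1.2) holds. Theorem 1 also improves [14] within the range $s>n/2$. It removes the low-frequency hypothesis, which answers the question raised there, and it gives continuity in time and in the data in $H^s$ itself.

We keep the framework of [2, 14], namely local energy estimates with Muckenhoupt weights. There are three new ingredients:

1. The weight is built from the dyadic profile of the solution, and it only has to be integrable in $r$ near $0$.
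2. A Morawetz identity with a nonlocal correction handles large coefficients and all $n\ge2$.
3. Differences are estimated in $H^{1/2}\times H^{-1/2}$ with the loss of only the square root of a logarithm.

We also use Tao's frequency envelopes [13], in the manner of [5], and an Osgood-type argument in the spirit of Danchin [1].

## 2. Weights

Write $r=|x|$ and $\kappa=(n-1)/2$, and let $M$ be the Hardy–Littlewood maximal operator. Constants may always depend on $n,\gamma,a,b$.

A *weight* is a positive function $\omega(r)$ such that $\omega$ is nonincreasing and $r^\kappa\omega$ is nondecreasing. Convergent sums of weights are weights. Put
$$
\|f\|_\omega=\|\omega^{1/2}f\|_{L^2_x},\qquad \|f\|_{\omega,I}=\|\omega^{1/2}f\|_{L^2(I\times\mathbb R^n)},\qquad [\omega]_T=\int_0^T\omega(r)\,dr,
$$
and use the same norm notation for $1/\omega$.

A *standard operator* $\Psi_k$ is convolution with $2^{kn}\vartheta(2^k\cdot)$, where $\vartheta$ lies in a fixed bounded set of Schwartz functions. It satisfies $|\Psi_kf|\lesssim Mf$. For $l,N\ge1$ we can write
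$$
P_l=2^{-Nl}\sum_{|\beta|=N}P_{l,\beta}\,\partial_x^\beta, \tag{2.1}
$$
with standard operators $P_{l,\beta}$ whose symbols are supported where that of $P_l$ is.

**Lemma 2.1.** *The following hold uniformly over weights $\omega$.*

(i) *$M\omega\lesssim\omega$, and $M$ is bounded on $L^2(\omega)$ and on $L^2(1/\omega)$.*

(ii) *If $g$ is radial and $|\nabla g|\le\omega$, then $\|[\Psi_k,g]f\|_{1/\omega}\lesssim2^{-k}\|f\|_\omega$.*

(iii) *If $|G|\le\omega^2$ and $[\omega]_1\le A$, then*
$$
\sum_k2^{-k}\|P_k(Gw)\|_{1/\omega}^2\lesssim_A\sum_j2^j\|w_j\|_\omega^2 .
$$

*Proof.* (i) If $R\le|x|/2$, then $\omega\le2^\kappa\omega(x)$ on $B(x,R)$. Otherwise $B(x,R)\subset B(0,3R)$. Since $\kappa<n$, the average of $\omega$ over $B(0,3R)$ is $\lesssim\omega(3R)\le\omega(x)$. Thus $\omega\in A_1$, so $\omega^{\pm1}\in A_2$. Muckenhoupt's theorem [9] states that $M$ is bounded on $L^2$ with any $A_2$ weight.

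(ii) We have $|g(x)-g(y)|\le|x-y|(\omega(x)+\omega(y))$. Hence $|[\Psi_k,g]f|\lesssim2^{-k}(\omega Mf+M(\omega f))$, and (i) applies.

(iii) Let $\tilde P_j=S_{j+1}-S_{j-2}$, so that $\tilde P_jP_j=P_j$. Let $\Omega_0=\{r>1/2\}$ and $\Omega_m=\{2^{-m-1}<r\le2^{-m}\}$ for $m\ge1$. Monotonicity gives $\omega\lesssim_A2^m$ on $\Omega_m$.

Since $\omega(y)^{-1}\le(1+2^j|y|)^\kappa\omega(2^{-j})^{-1}$, Cauchy–Schwarz gives
$$
|\tilde P_jf(x)|^2\lesssim2^{jn}\omega(2^{-j})^{-1}\|f\|_\omega^2\qquad(|x|\le2^{-j}).
$$
For $m>j$ it follows that $\|1_{\Omega_m}\tilde P_jf\|_\omega\lesssim2^{-(m-j)(n-\kappa)/2}\|f\|_\omega$, where $(n-\kappa)/2\ge3/4$. Using (i) for $m\le j$, we obtain in all cases
$$
\|1_{\Omega_m}\,\omega\,2^{-j/2}\tilde P_jf\|_2\lesssim_A2^{-|m-j|/4}\|f\|_\omega .
$$
Therefore $(f_j)\mapsto\omega\sum_j2^{-j/2}\tilde P_jf_j$ is bounded from $\ell^2L^2(\omega)$ to $L^2$. In particular $\|\omega w\|_2^2\lesssim_A\sum_j2^j\|w_j\|_\omega^2$.

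The adjoint map $F\mapsto(2^{-k/2}\tilde P_k(\omega F))_k$ is bounded from $L^2$ to $\ell^2L^2(1/\omega)$. Apply it to $F=Gw/\omega$, which satisfies $|F|\le\omega|w|$. ∎

The basic weights are
$$
\rho_k=1+(r+2^{-k})^{-\kappa},\qquad L_k=[\rho_k]_1 .
$$
They increase with $k$. The space $\mathcal B$ is explained by the relation
$$
2^{k/2}L_k\simeq m_k. \tag{2.2}
$$

If $f$ is radial with Fourier support in $|\xi|\le2^{k+1}$, then
$$
|\nabla^lf|\lesssim_l2^{k(l+1/2)}\rho_k\|f\|_2 . \tag{2.3}
$$
For $r\le2^{-k}$ this is Bernstein's inequality. For $r\ge2^{-k}$, note that $|\nabla^lf|^2$ is radial. Integrating its derivative from $r$ to $\infty$ gives $r^{n-1}|\nabla^lf|^2\lesssim\|\nabla^lf\|_2\|\nabla^{l+1}f\|_2$. By duality, for radial $F$,
$$
\|P_kF\|_2\lesssim2^{k/2}\|\rho_kF\|_1 . \tag{2.4}
$$

To $u\in\mathcal X(I)$ we attach the weight
$$
\omega_u=1+\sum_k2^{k/2}\|Du_k\|_{L^\infty(I;L^2)}\,\rho_k .
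$$
Suppose $\|u\|_{\mathcal X(I)}\le A$. Then $[\omega_u]_1\lesssim1+A$ by (2.2). By (2.3) and Bernstein's inequality,
$$
\sum_j\|u_j\|_\infty\lesssim A,\qquad |Du|\lesssim\omega_u,\qquad \sum_{j\le J}|\nabla^lDu_j|\lesssim_l2^{Jl}\min(\omega_u,2^JA). \tag{2.5}
$$
The series $\sum_jDu_j$ converges locally uniformly in $r>0$, so a solution is $C^1$ there.

## 3. A local energy estimate

For $I=[t_0,t_0+T]$, let
$$
\|f\|_{X(I)}^2=\|f\|^2_{L^\infty L^2}+\sup_{R>0}\frac1R\int_I\int_{|x|<R}|f|^2\,dx\,dt .
$$
The integral of $|f|^2$ over $I\times B(0,R)$ is at most $\min(R,T)\|f\|_X^2$. The layer-cake formula therefore gives, for every weight,
$$
\|f\|_{\omega,I}\le[\omega]_T^{1/2}\|f\|_{X(I)} . \tag{3.1}
$$
For $T\le1$, Hardy's inequality $\|r^{-1/2}f\|_2\lesssim\|f\|_{H^{1/2}}$ gives
$$
\|f\|_{X(I)}\lesssim\|f\|_{L^\infty H^{1/2}} . \tag{3.2}
$$

**Proposition 3.1.** *Let $T\le1$, and let $\omega_0,\omega_1,\omega_2$ be weights. Let $g(t,r)$ be $C^1$ in $r>0$, with $\Lambda^{-1}\le g\le\Lambda$ and $|\partial g|\le\omega_0$. Let $v$ be radial, with $v\in W^{2,\infty}(I;H^m)$ for all $m$, and let*
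$$
v_{tt}-g\Delta v=F=F_0+F_1+F_2 .
$$
*If $[\omega_0]_T$ is sufficiently small in terms of $\Lambda$, then*
$$
\|Dv\|_{X(I)}\lesssim_\Lambda\|Dv(t_0)\|_2+\|F_0\|_{L^1L^2}+\sum_{i=1}^2[\omega_i]_T^{1/2}\|F_i\|_{1/\omega_i,I}.
$$

*Proof.* Spatial integrals are taken with respect to $r^{n-1}dr$. Put $V=v_t$ and $W=v_r$. The energy identity is
$$
\frac d{dt}\,\frac12\int(V^2+gW^2)=\int\Big(VF+\tfrac12g_tW^2-g_rVW\Big). \tag{3.3}
$$
Let $\mathcal AF(r)=r^{-n}\int_0^rF(s)s^{n-1}ds$, so that $|\mathcal AF|\lesssim MF$. The function $Z=\mathcal AV$ satisfies
$$
V=rZ_r+nZ,\qquad Z_t=gW/r+\mathcal A(F-g_rW).
$$
We use the multiplier function $f=r/(R+r)$ of [12, 8], and set $f_1=f/r-f'=r/(R+r)^2$. The functions $V,W,Z$ and their radial derivatives are bounded and square integrable. Boundary terms at $r=0$ contain the factor $r^{n-1}$ and vanish. Integration by parts gives
$$
\frac d{dt}\int fVW=-\frac12\int f'(V^2+gW^2)+\kappa\int\frac fr(gW^2-V^2)+\int fW\big(F-\tfrac12g_rW\big),
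$$
$$
\frac d{dt}\int fZW=\int\frac fr(gW^2-V^2)+\int f_1VZ+\int fW\mathcal A(F-g_rW).
$$
Since $V=rZ_r+nZ$ and $rf_1'\le f_1$,
$$
\int f_1VZ=\frac12\int(nf_1-rf_1')Z^2\ge0 .
$$
Subtract $\kappa$ times the second identity from the first. The indefinite terms cancel, and
$$
\frac12\int f'(V^2+gW^2)\le-\frac d{dt}\int f(V-\kappa Z)W+\int fW\Big(F-\tfrac12g_rW-\kappa\mathcal A(F-g_rW)\Big).
$$
Here $0\le f\le1$ and $\|Z\|_2\lesssim\|V\|_2$. Also $f'>0$, with $f'\ge1/(4R)$ for $r<R$. Integrating in time and using (3.3), we obtain
$$
\|\partial v\|_X^2\lesssim_\Lambda\|\partial v(t_0)\|_2^2+\int_I\int|\partial v|\,M\big(|F|+\omega_0|\partial v|\big).
$$
By Lemma 2.1(i) and (3.1), the last integral is at most a constant times
$$
\|\partial v\|_X\Big(\|F_0\|_{L^1L^2}+\sum_{i=1}^2[\omega_i]_T^{1/2}\|F_i\|_{1/\omega_i,I}+[\omega_0]_T\|\partial v\|_X\Big).
$$
The norm $\|\partial v\|_X$ is finite by (3.2), so the last term can be absorbed. Finally, (3.2) gives $\|v\|_X\lesssim\|v(t_0)\|_2+\|\partial v\|_{L^\infty L^2}$. ∎

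## 4. A priori estimates

In this section $\|u\|_{\mathcal X(I)}\le A$ and $\omega=\omega_u$. For $k\ge0$ let $z_k=u-S_{k-1}u$. Fix an integer $N\ge1$. For any weight $\rho$, define at each time
$$
\alpha_k^\rho=\sum_{j=0}^k2^{N(j-k)}\|Dz_j\|_\rho .
$$

**Lemma 4.1.** *The following hold with constants depending on $A$, $N$ and $\phi$.*

(i) *If $B(u)=\phi(u)\partial u$ with $\phi$ smooth, then $\|P_kB(u)\|_\rho\lesssim\alpha^\rho_k$. Here $u$ may be vector valued.*

(ii) *If $u$ is a solution and $\mathcal R_k=(\partial_t^2-\gamma(u)\Delta)S_ku-Q(u)$, then $\|\mathcal R_k\|_{1/\omega}\lesssim\alpha_k^\omega$.*

*Proof.* Write $U=S_{k-1}u$ and $z=z_k$. We first record two facts.

The first is
$$
2^k\|z\|_\rho\lesssim\|Dz\|_\rho . \tag{4.1}
$$
This is trivial for $k\le1$. For $k\ge2$, write $z=\sum_{l\ge k-1}P_lz$ and use (2.1) with one derivative.

For the second, let $d\in\{1,2\}$. Consider a monomial $\Pi=\prod_{i=1}^p\nabla^{l_i}\partial U$ with $p\ge d$ and total order $\sum_i(l_i+1)=N+d$. Then
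$$
\|\omega^{1-d}\,\Pi\|_\rho\lesssim2^{Nk}\alpha_k^\rho . \tag{4.2}
$$
To see this, expand each factor dyadically and single out a factor of highest frequency $2^J$. Sum the other factors using (2.5), choosing the bound $\omega$ for $d-1$ of them and $2^JA$ for the rest. This gives
$$
|\Pi|\lesssim\omega^{d-1}\sum_i\sum_{J<k}2^{J(N-l_i)}|\nabla^{l_i}\partial u_J| .
$$
Now (4.2) follows from $\|\nabla^l\partial u_J\|_\rho\lesssim2^{Jl}\|Du_J\|_\rho$ and $u_J=z_J-z_{J+1}$.

(i) Since $|\partial U|\lesssim2^k$, we have $|B(u)-B(U)|\lesssim|\partial z|+2^k|z|$, which (4.1) controls. If $k=0$, then $U=0$. Otherwise apply (2.1) to $P_kB(U)$. The derivative $\partial_x^\beta B(U)$ is a sum of bounded functions times monomials of order $N+1$, so (4.2) applies.

(ii) The equation gives $\mathcal R_k=[S_k,\gamma(u)]\Delta u-(1-S_k)Q(u)$. Since $S_kU=U$,
$$
\mathcal R_k=[S_k,\gamma(u)]\Delta z-(1-S_k)E-\sum_{l>k}P_l\mathcal N(U),
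$$
where $E=(\gamma(u)-\gamma(U))\Delta U+Q(u)-Q(U)$.

The first term equals $[S_k\nabla\cdot,\gamma(u)]\nabla z-S_k(\nabla\gamma(u)\cdot\nabla z)$. By Lemma 2.1, its norm in $L^2(1/\omega)$ is $\lesssim\|\nabla z\|_\omega$.

By (2.5), $|\Delta U|+|\partial U|^2\lesssim2^k\omega$ and $|\partial u|+|\partial U|\lesssim\omega$. Hence $|E|\lesssim\omega(|\partial z|+2^k|z|)$, and (4.1) controls the second term.

For the third term use (2.1). The derivative $\partial_x^\beta\mathcal N(U)$ equals $\gamma(U)\partial_x^\beta\Delta U$ plus bounded multiples of monomials with $p\ge2$ and order $N+2$. The monomials are controlled by (4.2). For $l>k$ we have $P_{l,\beta}U=0$, so
$$
\|P_{l,\beta}(\gamma(U)\partial_x^\beta\Delta U)\|_{1/\omega}
=\|[P_{l,\beta},\gamma(U)]\partial_x^\beta\Delta U\|_{1/\omega}
\lesssim2^{-l}\|\nabla^{N+2}U\|_\omega\lesssim2^{Nk}\alpha^\omega_k .
$$
Thus $\|P_l\mathcal N(U)\|_{1/\omega}\lesssim2^{N(k-l)}\alpha_k^\omega$, which is summable over $l>k$. ∎

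Define the envelope operator
$$
(\mathcal E_Ne)_k=\sum_{j\ge0}\min(1,2^{N(j-k)})\,e_j .
$$
By Young's inequality, it is bounded on the weighted $\ell^q$ space defining $Y^{s,\sigma}_q$ whenever $0<s-1<N$. For $\mathcal B$ we may take $N=n$.

**Proposition 4.2.** *Let $u$ be a solution on $I=[t_0,t_0+T]$, $T\le1$, with $\|u\|_\infty\le K$ and $\|u\|_{\mathcal X(I)}\le A$. There are $C_0=C_0(K)\ge1$ and $\varepsilon_0=\varepsilon_0(K,A,N)>0$ such that $[\omega_u]_T\le\varepsilon_0$ implies*
$$
\|Dz_k\|_{X(I)}+\|Du_k\|_{X(I)}\le C_0(\mathcal E_Ne)_k,\qquad e_j=e_j(u[t_0]).
$$

*Proof.* Put $\zeta_k=\|Dz_k\|_{X(I)}$. By (3.2), $\zeta_k\lesssim\sum_{j\ge k}2^{j/2}\|Du_j\|_{L^\infty L^2}$. So $\zeta_k$ is finite and tends to $0$.

Apply Proposition 3.1 to $v=(S_m-S_{k-1})u$, with $g=\gamma(u)$ and source $F_1=\mathcal R_m-\mathcal R_{k-1}$. When $k=0$, note that $\mathcal R_{-1}=-Q(u)$ satisfies $\|\mathcal R_{-1}\|_{1/\omega}\lesssim\|Dz_0\|_\omega$. Use (3.1) and Lemma 4.1(ii), with $N+1$ in place of $N$. The contribution of $\mathcal R_m$ vanishes as $m\to\infty$, because $\zeta_m\to0$. We obtain
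$$
\zeta_k\le C(K)\sum_{j\ge k}e_j+C(K,A,N)[\omega_u]_T\sum_{j\le k}2^{(N+1)(j-k)}\zeta_j .
$$
The sequence $c=\mathcal E_Ne$ satisfies $\sum_{j\ge k}e_j\le c_k$, and $c_j\le2^{N(k-j)}c_k$ for $j\le k$. If $C(K,A,N)[\omega_u]_T\le1/4$, induction on $k$ gives $\zeta_k\le2C(K)c_k$. Finally, $u_k=z_k-z_{k+1}$. ∎

Call a family of solutions on $I$ *tight* if it is bounded in $\mathcal X(I)$ and $[\omega_u]_\tau\to0$ uniformly as $\tau\to0$. Finite families are tight, and by (2.2) so are sequences converging in $\mathcal X(I)$.

For a tight family and any $N$, we can divide $I$ into a fixed number $J$ of intervals on which Proposition 4.2 applies. Uniformly in the family, we then have
$$
\|Dz_k\|_{X(I)}+\|Du_k\|_{X(I)}\lesssim\big(\mathcal E_N^J\,e(u[t_0])\big)_k . \tag{4.3}
$$

## 5. Stability and uniqueness

Let $\mathcal H=H^{1/2}\times H^{-1/2}$, with norm $(\sum_k2^{-k}e_k^2)^{1/2}$.

**Proposition 5.1.** *For each tight family of solutions on $I=[t_0,t_0+T]$ there are $C,\theta>0$ such that any two members $u,v$ satisfy*
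$$
\sup_{t\in I}\|u[t]-v[t]\|_{\mathcal H}\le C\|u[t_0]-v[t_0]\|_{\mathcal H}^\theta .
$$

*Proof.* We may assume $T\le1$. Constants below depend only on the family. Put $w=u-v$, $g=\gamma(u)$ and $\omega=\omega_u+\omega_v$. Subtracting the equations in divergence form gives
$$
w_{tt}=\nabla\cdot(g\nabla w)+\nabla\cdot(B^1w)+B^2\cdot\partial w+Gw,
$$
where $|G|\lesssim\omega^2$ and
$$
B^1=\Big(\int_0^1\gamma'(v+\lambda w)\,d\lambda\Big)\nabla v,\qquad B^2=\big(a(u)\partial_t(u+v),\ (b-\gamma')(u)\nabla(u+v)\big).
$$

**Step 1: an integrable control function.** Let $B=(\nabla g,B^1,B^2)$, so that $|B|\lesssim\omega$. Put $P_k'=S_{k+2}-S_{k-3}$ and
$$
h_k(t)=(2^kL_k)^{1/2}\|P_k'B(t)\|_{\rho_k},\qquad h=\sum_kh_k^2 .
$$
Let $\zeta_j=\|D(1-S_{j-1})(u,v)\|_{X(I)}$. Apply Lemma 4.1(i) to the pair $(u,v)$, with $\rho=\rho_k$ and $N=n$. Together with (3.1) and (2.2), this gives
$$
\|h_k\|_{L^2(I)}\lesssim m_k\sum_{j\le k+2}2^{n(j-k)}\zeta_j .
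$$
By (4.3), $\sum_jm_j\zeta_j\lesssim1$. Therefore
$$
\int_Ih\,dt\lesssim1 . \tag{5.1}
$$

**Step 2: the dyadic equations.** Fix $I'=[t_1,t_1+\tau]\subset I$, and set
$$
d_k=2^{-k/2}\|Dw_k\|_{X(I')},\qquad d=\|(d_k)\|_{\ell^2}.
$$
By (3.2) and the bound in $\mathcal X$, we have $d_k\lesssim2^{-k/2}$.

Considering Fourier supports, we find $(\partial_t^2-g\Delta)w_k=F_{0,k}+F_{1,k}+F_{2,k}$, where
$$
F_{0,k}=\sum_{j\ge k+3}P_k(P_j'B^2\cdot\partial w_j),\qquad
F_{2,k}=P_k\nabla\cdot\big(P_k'g\,\nabla S_{k-3}w+P_k'B^1\,S_{k-3}w\big),
$$
$$
\begin{aligned}
F_{1,k}={}&\sum_{|j-k|\le2}[P_k\nabla\cdot,g]\nabla w_j+\sum_{j\ge k+3}P_k\nabla\cdot(P_j'g\,\nabla w_j)\\
&+\sum_{j\ge k-2}P_k\nabla\cdot(B^1w_j)+\sum_{j\le k+2}P_k(B^2\cdot\partial w_j)+P_k(Gw).
\end{aligned}
$$
The factor $P_j'g$ contributes only for $j\ge3$. For such $j$ we have $|P_j'g|\lesssim2^{-j}M(P_j'\nabla g)\lesssim2^{-j}\omega$. Also $2^j\|w_j\|_\omega\lesssim\|Dw_j\|_\omega$ for all $j$.

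*The term $F_{1,k}$.* By Lemma 2.1(i) and (ii), the $j$th term in each of the four sums has $L^2(1/\omega)$ norm $\lesssim\min(1,2^{k-j})\|Dw_j\|_\omega$. Young's inequality, Lemma 2.1(iii) and (3.1) give
$$
\Big(\sum_k2^{-k}[\omega]_\tau\|F_{1,k}\|^2_{1/\omega,I'}\Big)^{1/2}\lesssim[\omega]_\tau\,d . \tag{5.2}
$$

*The term $F_{2,k}$.* By (2.3),
$$
2^{-k}|\nabla S_{k-3}w|+|S_{k-3}w|\lesssim\rho_k\sum_{j\le k}d_j\le\rho_k(k+1)^{1/2}d .
$$
Hence $\|F_{2,k}\|_{1/\rho_k}\lesssim2^k(k+1)^{1/2}d\,\|P_k'B\|_{\rho_k}$, and so
$$
2^{-k/2}L_k^{1/2}\|F_{2,k}\|_{1/\rho_k,I'}\lesssim(k+1)^{1/2}\|h_k\|_{L^2(I')}\,d . \tag{5.3}
$$

*The term $F_{0,k}$.* Each function $P_j'B^2\cdot\partial w_j$ is radial, and $\rho_k\le\rho_j$ for $j\ge k$. By (2.4) and (3.1),
$$
2^{-k/2}\|F_{0,k}\|_{L^1L^2}\lesssim\sum_j\|P_j'B\|_{\rho_j,I'}\|\partial w_j\|_{\rho_j,I'}\le\sum_j\|h_j\|_{L^2(I')}d_j\le\Big(\int_{I'}h\Big)^{1/2}d . \tag{5.4}
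$$

Let $\nu\ge1$ be an integer, and suppose $[\omega]_\tau$ is small. For $k<\nu$ use Proposition 3.1 and (5.2)–(5.4). For $k\ge\nu$ use $d_k\lesssim2^{-k/2}$. This gives
$$
d\lesssim\|w[t_1]\|_{\mathcal H}+\Big([\omega]_\tau+\Big(\nu\int_{I'}h\Big)^{1/2}\Big)d+2^{-\nu/2}.
$$
Consequently there are $\eta>0$ and $C_1\ge1$, independent of $\nu$, such that $[\omega]_\tau\le\eta$ and $\int_{I'}h\le\eta/\nu$ imply
$$
\sup_{I'}\|w[t]\|_{\mathcal H}+2^{-\nu/2}\le C_1\big(\|w[t_1]\|_{\mathcal H}+2^{-\nu/2}\big). \tag{5.5}
$$

**Step 3: iteration.** Fix an integer $p\ge1$ with $C_1\le2^{p/4}$. Let $I''\subset I$ be an interval with left endpoint $t_2$ such that $[\omega]_{|I''|}\le\eta$ and $\int_{I''}h\le\eta/p$.

For any integer $\ell\ge1$, take $\nu=p\ell$ and divide $I''$ into $\ell$ intervals, each satisfying $\int h\le\eta/\nu$. Iterating (5.5) gives
$$
\sup_{I''}\|w[t]\|_{\mathcal H}\le2^{\nu/4}\|w[t_2]\|_{\mathcal H}+2^{-\nu/4}.
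$$
Since $\|w[t_2]\|_{\mathcal H}\lesssim1$, optimizing over $\ell$ bounds the left side by $C\|w[t_2]\|_{\mathcal H}^{1/2}$. By tightness and (5.1), $I$ is the union of a bounded number of such intervals $I''$. This proves the proposition. ∎

Any two solutions form a tight family, so Theorem 1(b) follows. Its last assertion holds because a radial function with $u[\cdot]\in L^\infty(H^s\times H^{s-1})$, $s>s_n$, belongs to $\mathcal X$.

## 6. Existence, continuity and lifespan

We use the classical local theory [4] in the following form. Data in $H^\infty$ generate a unique maximal solution in $C^\infty([0,T_1);H^\infty)$. If $T_1<\infty$, its $H^{n+2}\times H^{n+1}$ norm is unbounded. Radial data give radial solutions.

### Uniform bounds for smooth solutions

Fix $\varphi\in\mathcal B$. Put $K=\|\varphi_0\|_\infty+2$, $C_0=C_0(K)$ and $c(\psi)=\mathcal E_ne(\psi)$. The map $\psi\mapsto(m_kc_k(\psi))$ is Lipschitz from $\mathcal B$ to $\ell^1$.

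We claim that there are $T\in(0,1]$ and an open ball $\mathcal U\subset\mathcal B$ about $\varphi$ such that every $H^\infty$ datum $\psi\in\mathcal U$ has a smooth solution on $[0,T]$ with
$$
\|Du_k\|_{L^\infty L^2}\le C_0c_k(\psi)\qquad(k\ge0). \tag{6.1}
$$

We may assume $\psi\ne0$, $\|\psi-\varphi\|_{\mathcal B}\le1$ and $\|\psi_0\|_\infty\le K-1$. Let $T'\le T$ with $T'<T_1$, and suppose that on $[0,T']$
$$
\|u\|_\infty\le K,\qquad\|Du_k\|_{L^\infty L^2}\le2C_0c_k(\psi)\quad(k\ge0). \tag{6.2}
$$
Then $\|u\|_{\mathcal X}\le A(\varphi)$, and
$$
[\omega_u]_T\le T+2C_0\sum_k2^{k/2}c_k(\varphi)[\rho_k]_T+CC_0\|\psi-\varphi\|_{\mathcal B}.
$$
By (2.2) and dominated convergence, the right side is arbitrarily small when $T$ and $\mathcal U$ are small. Proposition 4.2 then improves the second bound in (6.2) to (6.1).

Next integrate $|\partial u|\lesssim\omega_u$ along the path $(t,r)\to(t,r+T)\to(0,r+T)\to(0,r)$. This gives $|u(t,r)-\psi_0(r)|\lesssim[\omega_u]_T$, which improves the first bound to $K-1/2$.

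The function $t\mapsto\sup_k\|Du_k(t)\|_2/c_k(\psi)$ is continuous, since $u$ is smooth and $c_k\ge2^{-nk}c_0>0$. A continuity argument therefore gives (6.1) on $[0,\min(T,T_1))$.

Suppose $T_1\le T$. Then (6.1) bounds $\omega_u$ by a single weight that is integrable near $r=0$. So (4.3), with $N=n+2$, holds on $[0,T']$ uniformly in $T'<T_1$. It bounds the $H^{n+2}\times H^{n+1}$ norm, a contradiction. The claim follows.

### Proof of (a)

Let $\psi^i\to\psi$ in $\mathcal U$, and suppose $u^i$ are solutions on $[0,T]$ with data $\psi^i$ that satisfy (6.1). The sequences $(m_kc_k(\psi^i))_k$ converge in $\ell^1$. Hence the $u^i$ have uniformly small high-frequency tails in $\mathcal X$, and they form a tight family.

By Proposition 5.1, $Du^i_k$ is Cauchy in $L^\infty L^2$ for each $k$. So $u^i$ converges in $\mathcal X$ to some $u$. In particular $u^i\to u$ uniformly and $Du^i\to Du$ in $L^\infty L^2$. Thus $u$ is a solution with data $\psi$, and it satisfies (6.1).

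Taking $\psi^i=S_i\psi$ proves existence for every $\psi\in\mathcal U$. Taking arbitrary sequences and using (b) shows that the solution map $\mathcal U\to\mathcal X([0,T])$ is continuous.

### Proof of (c)

Solutions can be concatenated, so $T_*$ is well defined. If $T<T_*(\varphi)$, the set $\{u[t]:0\le t\le T\}$ is compact in $\mathcal B$. It is covered by finitely many balls $\mathcal U$ as above. Composing finitely many local solution maps, we find a $\mathcal B$-neighbourhood of $\varphi$ on which $T_*>T$ and the solution map is continuous into $\mathcal X([0,T])$.

Now let $\psi^i\to\psi$ in $Y$ within this neighbourhood. The solutions converge in $\mathcal X([0,T])$, so they form a tight family. By (4.3), with $N>s$,
$$
\|Du_k^i\|_{L^\infty L^2}\lesssim\big(\mathcal E_N^Je(\psi^i)\big)_k .
$$
The right sides converge in the weighted $\ell^q$ space defining $Y$. Since $q<\infty$, their tails are uniformly small. Each dyadic piece $Du_k^i$ converges in $C([0,T];L^2)$. Hence the solutions belong to $C([0,T];Y)$ and converge there.

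### Proof of (d)

The construction at $\varphi=0$ gives $\delta_0,T_0>0$ such that $\|\psi\|_{\mathcal B}\le\delta_0$ implies $T_*(\psi)\ge T_0$.

For an integer $p\ge0$, put $\lambda=2^p$ and $\varphi^\lambda=(\varphi_0(\lambda\cdot),\lambda\varphi_1(\lambda\cdot))$. Then $T_*(\varphi)=\lambda T_*(\varphi^\lambda)$. Let $\dot e_j$, $j\in\mathbb Z$, be the $L^2$ norms of the homogeneous dyadic pieces of $(\nabla\varphi_0,\varphi_1)$. We have
$$
\|\varphi^\lambda\|_{\mathcal B}\lesssim\lambda^{1-n/2}\Big(\|\varphi\|_{\mathcal B}+\sum_{j>-p}m_{j+p}\dot e_j\Big)\lesssim
\begin{cases}\lambda^{1/2}\|\varphi\|_{\mathcal B},&n=2,\\ \|\varphi\|_{\mathcal B}+p\,\varepsilon_c,&n=3,\\ \lambda^{1-n/2}\|\varphi\|_{\mathcal B}+\varepsilon_c,&n\ge4.\end{cases}
$$
Whenever the right side is sufficiently small, $T_*(\varphi)\ge\lambda T_0$. For $n\ge4$ let $\lambda\to\infty$. For $n=2,3$ take the largest permitted $\lambda$. This completes the proof of Theorem 1. ∎

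## 7. Proof of Theorem 2

By Theorem 1(c), solutions with $H^\infty$ data are smooth on $[0,T_*)$. Let $\mu_k=2^{(s-1)k}(k+1)^\sigma$. Failure of (1.2) means that $(m_k/\mu_k)\notin\ell^{q'}$. By duality we have:

**(D)** For every $k_0$ there are finitely supported sequences $\lambda_k\ge0$, $k\ge k_0$, with $\|\mu_k\lambda_k\|_{\ell^q}$ arbitrarily small and $\sum_km_k\lambda_k$ arbitrarily large.

### Dimensions $n\ge4$

Here we use Nirenberg's well-known example (see [7]). If $u_{tt}-\Delta u=u_t^2-|\nabla u|^2$, then $v=1-e^{-u}$ is a free wave. Choose a nonzero $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$, and take
$$
\varphi_0=0,\qquad\widehat{\varphi_1}(\xi)=\sin(\varepsilon|\xi|)\sum_k\lambda_k2^{-kn/2}\eta(2^{-k}|\xi|).
$$
Then $\|\varphi\|_Y\lesssim\|\mu_k\lambda_k\|_{\ell^q}$. If $T_*>\varepsilon$ and $k_0$ is large in terms of $\varepsilon$, then
$$
1>v(\varepsilon,0)=(2\pi)^{-n}\int\frac{\sin(\varepsilon|\xi|)}{|\xi|}\widehat{\varphi_1}\,d\xi\gtrsim\sum_km_k\lambda_k .
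$$
By (D), we can violate this inequality with $\|\varphi\|_Y\le\varepsilon$.

### Dimensions $n=2,3$: setup

If $s<3/2$, then $Y_q^{3/2,-1}\subset Y$, and the blow-up examples below for the smaller space serve for $Y$. So assume $s=3/2$.

Fix an even $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\eta\ge0$ and $\eta=1$ near $0$. We use two kinds of data:
$$
\beta_k=\big(0,\ r^{-\kappa}\eta(2^k(r-r_0))\big)\quad(2^{-k}\le r_0\le1),\qquad \beta_k'=\big(\eta(2^kr),\ 0\big)\quad(n=3).
$$
For either kind, the triple $(\varphi_0,\varphi_1,\nabla\varphi_0)$ has $L^2$ norm $\lesssim2^{-k/2}$ and $H^1$ norm $\lesssim2^{k/2}$, uniformly in $r_0$. Thus $2^{j/2}e_j\lesssim2^{-|j-k|/2}$, and
$$
\Big\|\sum_k\lambda_k\beta_k\Big\|_Y+\Big\|\sum_k\lambda_k\beta_k'\Big\|_Y\lesssim\|(k+1)^\sigma\lambda_k\|_{\ell^q}. \tag{7.1}
$$
After renormalizing the sequence, (D) says that the right side can be arbitrarily small while $\sum_k(k+1)^{\sigma_n}\lambda_k$ is arbitrarily large.

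For a solution of $u_{tt}-\Delta u=u_t^2$, put $\Phi=r^\kappa u$, $R_\pm=\Phi_t\pm\Phi_r$ and $y=R_++R_-$. Then
$$
(\partial_t\mp\partial_r)R_\pm=\frac{\kappa(1-\kappa)}{r^2}\Phi+\frac{y^2}{4r^\kappa}. \tag{7.2}
$$

### Blow-up

We argue along characteristics, in the spirit of John [6]. Take $\varphi=\sum_k\lambda_k\beta_k$ with $\lambda_k\ge0$. The fundamental solution is nonnegative for $n=2,3$, so $u\ge0$. By (7.2), $R_\pm\ge0$ in the region $r>t$.

Along $r=r_0+t$ we therefore have $\frac d{dt}R_-\ge R_-^2/(4r^\kappa)$, with initial value $\sum_k\lambda_k$. So $T_*>\varepsilon$ implies
$$
\Big(\sum_k\lambda_k\Big)\int_{r_0}^{r_0+\varepsilon}r^{-\kappa}dr\le4 . \tag{7.3}
$$

For $n=2$, take $r_0=1$. By (7.1) and (D), inequality (7.3) fails for some data with arbitrarily small $Y$ norm.

For $n=3$ and $\sigma<2-1/q$, take $r_0=2^{-\nu}$ and $\lambda_k=8\nu^{-2}$ for $\nu\le k<2\nu$. As $\nu\to\infty$, the left side of (7.3) tends to $8\log2>4$, whereas $\|\varphi\|_Y\lesssim\nu^{\sigma+1/q-2}\to0$.

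### The borderline case $n=3$, $\sigma=2-1/q$, $q>1$

Suppose the theorem fails for some $\varepsilon$. Then all radial $H^\infty$ data with $\|\varphi\|_Y\le\varepsilon$ have $T_*>\varepsilon$ and $\|u[t]\|_Y\le1/\varepsilon$ on $[0,\varepsilon]$. Hölder's inequality gives
$$
\sum_{k\ge\nu}2^{k/2}e_k(u[t])\lesssim\frac1{\varepsilon(\nu+1)}\qquad(\nu\ge0).
$$
By (2.3) and Bernstein's inequality, $|R_\pm|\le C_\varepsilon$ for $r\le4$. Moreover, if $\nu\ge1$ and $r,r'\in[\varepsilon,4]$ satisfy $|r-r'|\le2^{1-\nu}$, then
$$
|R_-(\varepsilon,r)-R_-(\varepsilon,r')|\le C_\varepsilon\sum_k\min(1,2^{k-\nu})\,2^{k/2}e_k(u[\varepsilon])\le\frac{C_\varepsilon'}\nu . \tag{7.4}
$$
These constants do not depend on the data. We construct a background that amplifies a short pulse beyond this bound.

*The background.* Let $\Gamma>0$ be arbitrary. Put $\varphi_0=-\sum_k\lambda_k\eta(2^kr)$ and $p(r)=(r\varphi_0)'$. The function $\tilde\eta=(r\eta)'$ equals $1$ near $0$ and has compact support. For $k_0$ large, therefore,
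$$
\int_0^\varepsilon\frac{p(2t)-p(0)}{2t}\,dt=\sum_k\lambda_k\int_0^\varepsilon\frac{1-\tilde\eta(2^{k+1}t)}{2t}\,dt\gtrsim\sum_k(k+1)\lambda_k .
$$
By (7.1) and (D), we can fix $\varphi_0$ with $\|(\varphi_0,0)\|_Y\le\varepsilon/2$ such that this integral exceeds $\Gamma$. By dominated convergence, we can then fix $r_0\in(0,1)$ with
$$
\int_0^\varepsilon\frac{p(r_0+2t)-p(r_0)}{2(r_0+t)}\,dt\ge\Gamma . \tag{7.5}
$$

*The pulse.* For large $\nu$, set $(0,\varphi_1)=\delta\nu^{-2}\sum_{\nu\le k<2\nu}\beta_k$. By (7.1), its $Y$ norm is at most $\varepsilon/2$ for some $\delta>0$ independent of $\Gamma$, $r_0$ and $\nu$. Let $u$ be the solution with data $(\varphi_0,\varphi_1)$.

Since $\kappa=1$, the right side of (7.2) is nonnegative. Also $R_\pm(0,r)=r\varphi_1\pm p$ with $\varphi_1\ge0$. Hence
$$
y(t,r)\ge p(r+t)-p(r-t)\qquad(r>t). \tag{7.6}
$$

*Amplification.* Put $h=2^{-\nu}$. The constants in $O(\cdot)$ below may depend on $\varepsilon,r_0,\varphi_0$, but not on $\nu$. The right side of (7.2) is $O(1)$ for $r_0\le r\le4$. For $h\le t\le\varepsilon$, define
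$$
\pi_1=(t,r_0+t),\qquad\pi_2=(t-h,r_0+t+h),\qquad\Theta(t)=R_-(\pi_1)-R_-(\pi_2).
$$
These points move along the outgoing rays issuing from $r_0$ and $r_0+2h$. The function $r\varphi_1$ equals $\delta/\nu$ at $r_0$ and vanishes at $r_0+2h$. Hence $\Theta(h)=\delta/\nu+O(h)$.

The two points lie on the same incoming ray. So $R_+(\pi_1)-R_+(\pi_2)=O(h)$, and $y(\pi_1)-y(\pi_2)=\Theta+O(h)$. Equation (7.2) now gives
$$
\Theta'=\theta\,\Theta+O(h),\qquad\theta=\frac{y(\pi_1)+y(\pi_2)}{4(r_0+t)}=O(1).
$$
By (7.5) and (7.6), $\int_h^\varepsilon\theta\,dt\ge\Gamma-O(h)$. Therefore
$$
\liminf_{\nu\to\infty}\nu\,\Theta(\varepsilon)\ge\delta e^\Gamma .
$$
On the other hand, $\Theta(\varepsilon)=R_-(\varepsilon,r_0+\varepsilon)-R_-(\varepsilon,r_0+\varepsilon+2h)+O(h)$. So (7.4) yields $\delta e^\Gamma\le C_\varepsilon'$. This is false for large $\Gamma$, and Theorem 2 is proved. ∎
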